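# Electron Wave Filters on the Monolayer Grid

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graded semiconductor filter obtained by inverse scattering can be replaced by a finite stack of two alloys, with every layer a whole number of monolayers thick, at a cost in transmittance of at most $\exp(-ca^{-\gamma})$ on any fixed energy window. Here $a$ is the monolayer width, $\gamma>0$ is an absolute constant, and the two effective masses have a rational ratio. The proof combines: *a)* linearized inverse scattering; *b)* nested commutators of monolayer transfer matrices; *c)* a volume argument that removes layers of negative width. No stack, however thick, keeps its reflectance below $\exp(-C/a)$ throughout the window, so only the value of $\gamma$ can be improved.

---

Scattering by a real potential in the equation

$$-\psi''+V(X)\psi=k^2\psi \tag{1}$$

is described by two Wronskians of the Jost solutions, which behave as $f_\pm(X,k)\sim e^{\pm ikX}$ for $X\to\pm\infty$:

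$$\alpha=W[f_-(k),f_+(k)],\qquad \beta=W[f_+(k),f_-(-k)]. \tag{2}$$

The following standard facts [1] hold when $\int(1+X^2)|V|\,dX$ is finite, with constants depending only on this integral. For $\operatorname{Im}k\ge0$, the functions $e^{\mp ikX}f_\pm$ are $O(1+|X|)$, and they equal $1+O(1/|k|)$ when $|k|\ge1$. The function $\alpha=2ik+O(1)$ is analytic in the upper half-plane, where its zeros give the bound states. It is uniformly Lipschitz in $V$ for the above weighted norm. On the real axis $\beta$ is bounded, and the transmittance $\mathcal T=1-|R|^2$ is given by

$$|\alpha|^2=4k^2+|\beta|^2,\qquad \mathcal T=\frac{4k^2}{4k^2+|\beta|^2}. \tag{3}$$

Generically $\alpha(0)\neq0$, and then $R(0)=-1$.

Bessis, Mantica, Mezincescu and Vrînceanu [2] fit a prescribed $\mathcal T$ by a Padé approximant, recover $V$, and convert it into a graded alloy profile (see also [3]). The last step, passing to whole monolayers of a few compositions, was done by hand for one example and came with no error estimate. Perotti and Bessis [4] later gave empirical rules for placing the steps. Replacing each thin slice by a two-layer equivalent, as in digital alloys and in Southwell's optical coatings [5], gives an error bounded by a power of $a$. Exponential accuracy is known for one-bit sigma-delta quantization [6], but that concerns a linear response and an unending bit stream, whereas a filter responds nonlinearly and has two faces. This Letter shows that a finite two-alloy stack is nevertheless accurate beyond all powers of $a$, on a whole band of energies.

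The model is that of [2]: the BenDaniel–Duke equation at zero transverse momentum, with a band offset linear in the effective mass. In units where $\hbar^2/2=1$ and the embedding crystal has mass $1$,

$$-(f'/m)'+B(m-1)f=Ef,\qquad B=\kappa^2>0. \tag{4}$$

Put $E=k^2$, $\lambda=E+B$, $\omega=1/m$ and $dy=m\,dx$. Then (4) becomes $-f_{yy}+Bf=\lambda\omega f$, the Camassa–Holm spectral problem [7], or

$$\frac{d}{dy}\begin{pmatrix}f\\f_y\end{pmatrix}=(J-\lambda\omega N)\begin{pmatrix}f\\f_y\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\B&0\end{pmatrix},\quad N=\begin{pmatrix}0&0\\1&0\end{pmatrix}.$$

The Liouville substitution $dX=m^{1/2}dx$, $f=m^{1/4}\psi$ turns (4) into (1), with $V=B(m-1)+m^{1/4}(m^{-1/4})_{XX}$.

Fix two alloys with masses $m_1<1<m_2$, and a window $0<E_1\le E\le E_2$ with $E_1<E_2$. One monolayer of alloy $j$ has transfer matrix

$$G_j=\exp\,a(m_jJ-\lambda N).$$

A *word* is a product of the matrices $G_j^{\pm1}$. It is *positive* if it contains no inverses. A *stack* is a nonempty positive word, embedded in the crystal.

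A *design* is a profile with values in $(m_1,m_2)$ and Lipschitz derivative, such that $m-1$, $m'$ and $m''$ decay exponentially. I also require that $\alpha$ have no zeros in $\operatorname{Im}k\ge0$, or else that $m\equiv1$. The absence of zeros is the hypothesis made in [2], namely no bound states and $R(0)=-1$. The Padé profiles built there are designs whenever their masses stay strictly between $m_1$ and $m_2$.

**Theorem 1.** *There is an absolute constant $\gamma>0$ with the following property. Suppose that $m_1/m_2$ is rational, and let $\mathcal T$ be the transmittance of a design. Then there is $c>0$ such that, for all sufficiently small $a$, some stack $w$ of thickness at most $3a^{-\gamma}$ satisfies*

$$\max_{E_1\le E\le E_2}|\mathcal T_w(E)-\mathcal T(E)|\le\exp(-c\,a^{-\gamma}).$$

**Theorem 2.** *For any $m_1<1<m_2$ there is $C$ such that, for all $a\le1$, every stack $w$ satisfies*

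$$\max_{E_1\le E\le E_2}\,[1-\mathcal T_w(E)]\ge\exp(-C/a).$$

The rationality condition can be met by an arbitrarily small shift of one concentration, made once and independently of $a$. The proof of Theorem 1 has to overcome five difficulties, which are taken in turn.

**1.** *A stack cannot resemble a graded profile at all energies, so a suitable norm is needed.* Set

$$L=a^{-\gamma},\qquad h=a^{1/10}.$$

The notation $A\lesssim A'$ means that $A\le L^nA'$ for small $a$, with an absolute exponent $n$. Only finitely many such exponents occur. The constant $\gamma$ is fixed last, so small that $L^n\le a^{-1/100}$ for all of them. Note that $e^{-cL}$ is smaller than every power of $a$.

For a matrix $Z$ analytic in $\lambda$, let $|Z|$ be its maximal norm on $|\lambda|\le2L^4$. Write $Z=\mathcal O(\epsilon)$ if $|Z|\lesssim\epsilon$. For scalar functions analytic on $|k|\le L^2$ and satisfying $\varphi(-\bar k)=\overline{\varphi(k)}$, put

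$$\|\varphi\|=\max_{|k|\le L^2}|\varphi(k)|\,e^{-2L|\operatorname{Im}k|}.$$

The maximum principle on discs of radius $1/L$ about $\pm i\kappa$ gives

$$\|\varphi/\lambda\|\lesssim\|\varphi\|\quad\text{if }\varphi(\pm i\kappa)=0. \tag{5}$$

Cut off $m-1$ smoothly between $|x|=L/2$ and $|x|=L/2+1$. This changes $\alpha$, and the transmittance on the window, by $O(e^{-cL})$. Unless $m\equiv1$, we therefore have $|\alpha|\ge c(1+|k|)$ in $\operatorname{Im}k\ge0$, uniformly in $L$. The portion $|X|\le L$ of the truncated profile is the *reference slab*. Its lengths in $x$ and in $y$ are $2L+O(1)$.

For $|k|\le L^2$, its transfer matrix between any two points has norm $\lesssim e^{|\operatorname{Im}k||X-X'|}$. To see this, first move toward $X=0$. The Volterra kernel of (1) then obeys $|k^{-1}\sin k(X-s)|\le|s|e^{|\operatorname{Im}k||X-s|}$, and Gronwall's inequality applies. The opposite direction follows by inverting a unimodular matrix, and an interval containing $0$ is split there.

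For any slab with transfer matrix $M$, define

$$\beta=\det(v,Mv),\qquad v=(1,ik)^T.$$

Then (3) gives its transmittance. For the reference slab this function, denoted $\beta^0$, agrees with (2). At $\lambda=0$, that is at $k=\pm i\kappa$, every slab has $M=e^{sJ}$, and $Jv=ikv$. Hence $\beta(\pm i\kappa)=0$.

Divide the reference slab into $P$ cells of equal $y$-length $\Delta\approx L^{-n_0}$, with transfer matrices $M_i^0$. We shall replace these by other unimodular matrices $M_i$, keeping the *deviation* $\sum_i|M_i-M_i^0|$ below $h^{1/2}$. Expansion in the differences $M_i-M_i^0$ gives a geometric series. It shows that a partial product differs from its reference value by $\lesssim$ the deviation, times the exponential weight above.

Suppose now that each $M_i$ is changed to $M_i'=M_i(1+\chi Z_i)$, where $\chi$ is a constant times a power of $\lambda$. Telescoping gives the exact formula

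$$\beta'-\beta=\chi\sum_i\det(\Psi_i,Z_i\Phi_i), \tag{6}$$

with $\Phi_i=M_{i-1}\cdots M_1v$ and $\Psi_i=(M_P'\cdots M_{i+1}'M_i)^{-1}v$. If $Z_i=t_iN+Z_i'$, it follows that

$$\beta'-\beta=\chi\Big[\sum_it_iF_i+\varphi_1\Big],\qquad \|\varphi_1\|\lesssim\sum_i\big(h^{1/2}|t_i|+|Z_i'|\big). \tag{7}$$

Here $F_i$ is the value, at the left end of cell $i$, of the reference quantity $F=m^{1/2}f_+(X,k)f_-(X,-k)$.

One such change is available with graded material. By Duhamel's formula, lowering $\omega$ by $t/\Delta$ throughout a cell multiplies its matrix on the right by

$$1+\lambda\big(tN+\mathcal O(\Delta|t|)\big), \tag{8}$$

as long as $\omega$ stays between $1/m_2$ and $1/m_1$.

**2.** *Corrections can be made only inside the slab.* This is the reason for working with $\beta$, whose Fourier transform is confined to the slab, rather than with $R$. The same property is used in fiber-optic signaling [8].

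**Lemma 1.** *For every $\varphi$ there are real $t_i$ with $\sum|t_i|\lesssim\|\varphi\|$ such that*

$$\varphi+\sum_it_iF_i=\varphi_2+r,$$

*where $\|\varphi_2\|\lesssim\Delta\|\varphi\|$, and $|r|\lesssim e^{-L}\|\varphi\|$ on the window.*

*Proof.* We first approximate $\varphi$ by a transform $\hat\rho(k)=\int_{-L}^L\rho(s)e^{2iks}ds$. Let $k_0=\max(1,\sqrt{E_2})$ and $D=\lceil e^3k_0L\rceil$. For a polynomial $p$ of degree at most $D$, put $\mu(p)=p(\partial_k/2i)\varphi(0)$. By Cauchy's formula on $|k|=L^2$,

$$\mu(p)=\frac1{2\pi i}\oint\varphi\,\Omega_0\,dk,\qquad \Omega_s(k)=e^{-2iks}\sum_j\frac{p^{(j)}(s)}{(2i)^jk^{j+1}}.$$

Since $\partial_s\Omega_s=-2ip(s)e^{-2iks}$, the differences $\Omega_0-\Omega_{\pm L}$ are entire. Replace $\Omega_0$ by $\Omega_{-L}$ on the upper semicircle and by $\Omega_L$ on the lower one, and move the integrals of the differences to the real diameter. Markov's inequality gives $|p^{(j)}(\pm L)|\le(D^2/L)^j\max_{[-L,L]}|p|$, and $D^2/L\le L^2$. Hence

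$$|\mu(p)|\lesssim\|\varphi\|\max_{[-L,L]}|p|.$$

Take $\rho=\sum_{j\le D}\mu(p_j)p_j$, where the $p_j$ are the orthonormal Legendre polynomials on $[-L,L]$. This function is real, and $\|\rho\|_2\lesssim\|\varphi\|$. The difference $r=\varphi-\hat\rho$ vanishes to order $D+1$ at $k=0$, and it is $\lesssim e^{2D}\|\varphi\|$ on $|k|=D/L$. By Schwarz's lemma, $|r|\lesssim e^{-D}\|\varphi\|$ for $|k|\le k_0$.

Next we solve

$$\int_{-L}^L\tau(X)f_+(X,k)f_-(X,-k)\,dX=\hat\rho(k),\qquad\|\tau\|_2\lesssim\|\rho\|_2. \tag{9}$$

If $m\equiv1$, take $\tau=\rho$. Otherwise, note that $f_+(k)f_-(-k)-e^{2ikX}$ has exponential type at most $2L$ and is $O(1/|k|)$ on the real axis. By the Paley–Wiener theorem, the map $\tau\mapsto\rho$ is the identity plus a real Hilbert–Schmidt operator on $L^2[-L,L]$. By the Fredholm alternative, it suffices to prove the bound in (9) for every real $\tau$.

The left side of (9) is the first variation $\dot\beta$ under $\delta V=\tau$, and $\dot\alpha=-\int\tau f_+f_-\,dX$. Varying (3) gives

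$$\operatorname{Re}(\dot\alpha/\alpha)=\operatorname{Re}(\bar\beta\dot\beta)/|\alpha|^2.$$

Since $\dot\alpha/\alpha$ lies in the Hardy space $H^2$, its real and imaginary parts have equal norms. Thus $\|\dot\alpha/\alpha\|_2\le C\|\dot\beta\|_2$.

Let $I(k)=\int\tau f_+^2\,dX$. The relation $2ikf_+=\alpha f_-(-k)+\beta f_-(k)$ gives $2ikI=\alpha\dot\beta-\beta\dot\alpha$. Both $1/\alpha$ and $\beta/\alpha$ are bounded in $L^2$, so

$$\int|kI/\alpha^2|\,dk\le C\|\dot\beta\|_2. \tag{10}$$

We now use a form of the completeness of squared eigenfunctions [9]. For $X'\ne X$,

$$\lim_{K\to\infty}\int_{-K}^K\frac{k\,f_-(X)^2f_+(X')^2}{\alpha^2}\,dk=\begin{cases}0,&X'>X,\\ i\pi/2,&X'<X,\end{cases} \tag{11}$$

and the convergence is bounded. For $X'>X$, close the contour in the upper half-plane. For $d=X-X'>0$, write $f_-(X)f_+(X')/\alpha=g+S$, with $g=f_-(X')f_+(X)/\alpha$. The function $S$ is entire and even in $k$, with leading term $-\sin(kd)/k$. The term $kg^2$ contributes zero as before, and $kS^2$ is odd. On the large semicircle $2kgS=-(1-e^{2ikd})/2k+O(k^{-2})$, which yields $i\pi/2$.

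Integrate (11) against $\tau(X')$ and use (10). The result is

$$\max_X\Big|\int_{-L}^X\tau\Big|\le CL^2\|\dot\beta\|_2.$$

After an integration by parts, this gives $|\hat\tau(k)|\lesssim(1+|k|)\|\dot\beta\|_2$ for real $k$. On the other hand, for $K\ge1$ the $L^2$ norm of $\hat\tau-\dot\beta$ over $|k|>K$ is at most $C(L/K)^{1/2}\|\tau\|_2$. Taking $K$ to be a large constant times $L$ and using Plancherel's theorem proves (9).

Finally, the left side of (9) equals $\int\tau m^{-1}F\,dy$. Let $t_i$ be minus the integral of $\tau m^{-1}$ over cell $i$. Since $\|\partial_yF\|\lesssim1$, the quadrature error is $\lesssim\Delta\|\varphi\|$. ∎

None of the exponents in (7), (8) and Lemma 1 depends on $n_0$. We can therefore fix $n_0$ so large that, when the $t_i$ of Lemma 1 are used in (7) and (8), the errors proportional to $\Delta$ total at most $\|\varphi\|/4$. From now on $P\lesssim1$.

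**3.** *The corrections must become exponentially small, although nothing thinner than a monolayer is available.* If inverses are allowed, nested commutators provide such corrections, as in the Solovay–Kitaev theorem [10]. Put

$$\chi_n=\lambda(h^3\lambda)^{n-1}.$$

**Lemma 2.** *For $1\le n\le L+1$ and real $|t|\le h$, there is a word of length $O(n^2h/a)$ equal to*

$$1+\chi_n\big(tN+\mathcal O(h|t|+a)\big).$$

*Proof.* Choose positive integers $p>q$ with $pm_1=qm_2$. Let $s$ be the integer nearest to $t/[a(p-q)]$, and put $W(t)=G_1^{-ps}G_2^{qs}$. This word is exactly $1$ at $\lambda=0$, and its first-order term is $\lambda sa(p-q)N$. The second-order remainder is therefore divisible by $\lambda$, which proves the case $n=1$.

The group commutator of $1+A$ and $1+A'$ is

$$1+[A,A'](1+A)^{-1}(1+A')^{-1}. \tag{12}$$

For a suitable integer $s=O(h/a)$, the word $Q=G_2^sG_1^{-s}$ equals $1+h(J+\mathcal O(h))$. Consider the three matrices

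$$N,\qquad H=\tfrac12[J,N]=\operatorname{diag}(\tfrac12,-\tfrac12),\qquad N_+=\tfrac12N^T=\tfrac B2N-\tfrac14[J,[J,N]].$$

By (12), each $Z$ among them is realized by a word $1+h^3\lambda(Z+\mathcal O(h))$ of length $O(h/a)$. For $N$ use $W(h^3)$. For $H$ use the commutator of $Q$ with $W(h^2/2)$. For $N_+$ use $W(Bh^3/2)$ times the double commutator of $Q$ with $W(-h/4)$.

The three matrices satisfy

$$[N,H]=N,\qquad[H,N_+]=N_+,\qquad[N_+,N]=H.$$

Splitting $n$ into $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$ and applying (12) inductively, we obtain words $1+(h^3\lambda)^n(Z+\mathcal O(h))$ for each of them. The recursion has $\lceil\log_2n\rceil$ levels. Each level multiplies the length by at most $4$, and the bound on the relative error by an absolute constant. The length is thus $O(n^2h/a)$, and the error grows by a power of $n$, which the symbol $\mathcal O$ absorbs.

For $n\ge2$, the required word is the commutator of $W(t)$ with the word of order $n-1$ for $H$. ∎

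**4.** *These words contain layers of negative width.* Inverse-free versions of the Solovay–Kitaev theorem [11] treat a fixed compact group, in which positive words approximate inverses. Here the group is noncompact, and a continuum of energies must be handled at once. Instead, one fixed block will absorb all the inverses. The argument is a quantitative form of two classical facts: slow growth produces almost invariant sets [12], and such sets produce common multiples.

**Lemma 3.** *Let $\ell=\lceil L^5h/a\rceil$. There is a positive word $u$ of length $\lesssim h/a$ with the following property. For every word $g$ of length at most $\ell$, the product $ug$ is within $Ce^{-L}$, on the window, of a positive word of length $\lesssim h/a$.*

*Proof.* Work in the algebra of real $2\times2$ matrix polynomials modulo $\lambda^{d}$, where $d=\lceil2L\rceil$. Give it the norm $\sum_j|Z_j|\varrho^j$, where the $Z_j$ are the coefficients and $\varrho=B+E_2$. The full power series of a word of length $\lesssim h/a$ has norm at most $2$, even with $2\varrho$ in place of $\varrho$. Truncation therefore changes it by $O(e^{-L})$ on the window.

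The algebra has real dimension $4d$. Right multiplication by $G_j$ preserves its Lebesgue measure, because this map is block triangular with diagonal blocks of determinant $1$.

Let $\mathcal B$ be the ball of radius $e^{-L}$ about the identity. Let $A_n$ be the union of the sets $\mathcal Bw$ over all positive words $w$ of length at most $n$, including the empty word. For $n\lesssim h/a$ this set lies in the ball of radius $4$ about $0$, so

$$\operatorname{vol}A_n/\operatorname{vol}A_0\le(4e^L)^{4d}\le e^{9L^2}.$$

Consequently, for any positive integer $\ell'\lesssim h/a$, some $n<\lceil180L^2\ell'\rceil$ satisfies

$$\operatorname{vol}A_{n+1}\le\Big(1+\frac1{10\ell'}\Big)\operatorname{vol}A_n.$$

The sets $A_n$ and $A_nG_j$ have equal volume, and both lie in $A_{n+1}$. Thus each of the matrices $G_j^{\pm1}$ moves at most a fraction $1/(10\ell')$ of $A_n$ out of $A_n$. A word of length at most $\ell'$ moves out at most one tenth.

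Let $A$ be the set obtained for $\ell'=\ell$, and $A'$ the set obtained for $\ell'=\lceil180L^2\ell\rceil$. For $\xi\in A$, let $w(\xi)$ be the first of the positive words defining $A$ for which $\xi\in\mathcal Bw(\xi)$. By Fubini's theorem, there is one point $\xi'\in A'$ such that $\xi'w(\xi)^{-1}\in A'$ for at least nine tenths of the points $\xi\in A$. Choose $u$, among the words defining $A'$, with $\xi'\in\mathcal Bu$.

Given $g$, at least nine tenths of the points $\xi\in A$ satisfy $\xi g\in A$. Pick $\xi$ with both properties and put $w=w(\xi)$. Then $uw^{-1}$ and $wg$ are each within $Ce^{-L}$ of a positive word. So is their product $ug$. ∎

**5.** *The small corrections vanish to high order at $\lambda=0$, so the error must be made to vanish there too.* Throughout the construction we write

$$\beta-\beta^0=\chi_n\varphi+r. \tag{13}$$

The term $r$ collects contributions that are negligible on the window and are never corrected. We start with $n=1$.

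First insert the block $u$ in every cell, so that $M_i=M_i^0u$. Since $u=1+\mathcal O(h)$, the deviation is $\lesssim h$. Both $\beta$ and $\beta^0$ vanish at $\pm i\kappa$, so (5) gives (13) with $\|\varphi\|\lesssim h$ and $r=0$.

Apply Lemma 1 to $\varphi$, and realize the $t_i$ by changing the graded material as in (8). Moving the factor (8) past $u$ adds $\mathcal O(h|t_i|)$ to $Z_i'$. By (7) and the choice of $n_0$, this step halves $\|\varphi\|$, once the remainder from Lemma 1 has been put into $r$. After $\lceil L\rceil$ such steps, $\|\varphi\|\le a$. The successive changes form a geometric series. The deviation and the total change in $\omega$ are therefore $\lesssim h$, and $\omega$ stays in the allowed range.

Next replace the graded material by monolayers. Cut it into pieces of $y$-length $\delta$ between $a^{1/2}$ and $2a^{1/2}$. For a piece on which $\omega$ has mean $\bar\omega$, the equations

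$$a(n_1m_1+n_2m_2)=\delta,\qquad a(n_1+n_2)=\delta\bar\omega$$

have a nonnegative solution, which we round to integers. The matrix of the piece and the word $G_1^{n_1}G_2^{n_2}$ both equal $1+\delta(J-\lambda\bar\omega N)+\mathcal O(a)$. There are $\lesssim a^{-1/2}$ pieces. After the replacement, $M_i=w_iu$ with $w_i$ positive, and (5) gives $\|\varphi\|\lesssim a^{1/2}$.

Now suppose that (13) holds for some $n<\lceil L\rceil$, with $\|\varphi\|\le a^{1/3}$. Three operations restore this statement with $n+1$ in place of $n$.

*(i) Reduction.* Apply Lemma 1, and multiply each $M_i$ on the right by the word of Lemma 2 for $t_i$. This is allowed because $|t_i|\lesssim a^{1/3}$. By (7), the new norm exceeds $\|\varphi\|/2$ by $\lesssim a$ at most. After $\lceil L\rceil$ repetitions, $\|\varphi\|\lesssim a$.

*(ii) Tuning at $\lambda=0$.* The norm still allows $\varphi(\pm i\kappa)$ to be exponentially large. At $\lambda=0$ all the inserted words are the identity, so $M_i=e^{\Delta_iJ}$ with $|\Delta_i-\Delta|\lesssim h$. The numbers

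$$y_i=\tfrac12\Big(\sum_{j<i}\Delta_j-\sum_{j\ge i}\Delta_j\Big)$$

increase from $-L+O(1)$ to $L+O(1)$ in steps smaller than $1$. Since $Jv=ikv$ at $k=\pm i\kappa$, and $\det(v,Nv)=1$, formula (6) shows that a word of Lemma 2 in cell $i$ changes the real numbers $\varphi(\pm i\kappa)$ by

$$\big(t+\mathcal O(h|t|+a)\big)\,e^{\mp2\kappa y_i}. \tag{14}$$

Go through the cells with $y_i<0$ from left to right. In each, insert the word with $t_i=-\varphi(i\kappa)e^{2\kappa y_i}$, using the current value of $\varphi$. Then $|t_1|\lesssim a$, and (14) gives $|t_{i+1}|\lesssim h|t_i|+a$. Hence all $|t_i|\lesssim a$. On reaching the center, $|\varphi(i\kappa)|\lesssim a$, and still $\|\varphi\|\lesssim a$.

Treat $\varphi(-i\kappa)$ in the same way, going through the remaining cells from right to left. There $e^{-2\kappa y_i}\le1$, so $\varphi(i\kappa)$ changes by $\lesssim a$ in all. At the end, $\|\varphi\|$ and $|\varphi(\pm i\kappa)|$ are all $\lesssim a$.

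*(iii) Division.* Choose real $b_1,b_2$ so that $\sigma(k)=b_1\cos2kL+ib_2\sin2kL$ agrees with $\varphi$ at $\pm i\kappa$. Then $\|\sigma\|\le e^{-\kappa L}$. Put $\chi_n\sigma$ into $r$, and replace $\varphi$ by $(\varphi-\sigma)/(h^3\lambda)$. By (5), the new norm is $\lesssim ah^{-3}=a^{7/10}$, and hence at most $a^{1/3}$. This completes the induction step.

Stop at $n=\lceil L\rceil$. The number of inserted words is $\lesssim1$, and each is $1+\mathcal O(a^{1/3})$, so the deviation has remained $\lesssim h$. On the window, every $\chi_n$ is bounded by $B+E_2$, and the last one is smaller than $e^{-L}$. The term $r$ has received $\lesssim1$ contributions, each $\lesssim e^{-cL}$. Therefore

$$|\beta-\beta^0|\lesssim e^{-cL}\quad\text{on the window}.$$

Each cell now has the form $M_i=w_iug_i$, where $g_i$ is a product of $O(L^2)$ words of length $O(L^2h/a)$. Its length is thus at most $\ell$. Replace $ug_i$ by the positive word of Lemma 3. The expansion of item 1, applied at each real $k$ in the window, shows that $\beta$ changes by $\lesssim e^{-L}$.

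The result is a stack of thickness $2L+O(1)$. Its transmittance is within $e^{-cL}$ of the design, by (3) and after decreasing $c$. This proves Theorem 1. ∎

The limit of the method is best seen on the design $m\equiv1$, for which the two alloys must imitate the embedding crystal. Theorem 1 gives a stack with reflectance at most $\exp(-ca^{-\gamma})$ on the whole window. Theorem 2 says that no stack does better than $\exp(-C/a)$. Its proof follows the harmonic-measure idea used by Borwein and Erdélyi for polynomials with restricted coefficients [13].

*Proof of Theorem 2.* Put the left face of the stack at $y=0$, and write $\lambda=-\zeta^2$ with $\operatorname{Re}\zeta>0$. Let $f$ be the solution that decays to the right, and set $Y=-f_y(0)/[\zeta f(0)]$. Green's identity,

$$-\frac{f_y(0)\overline{f(0)}}{\zeta}=\frac1\zeta\int_0^\infty\big(|f_y|^2+B|f|^2\big)dy+\zeta\int_0^\infty\omega|f|^2dy,$$

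shows that $Y$ is analytic with $\operatorname{Re}Y>0$. For a uniform medium of mass $m$, one has $Y=(m^{-1}+B\zeta^{-2})^{1/2}$. Call this $Y_\infty$ for the crystal and $Y_j$ for alloy $j$. The function

$$\Gamma=\frac12\Big(\frac{Y-1}{Y+1}-\frac{Y_\infty-1}{Y_\infty+1}\Big)=\frac{Y-Y_\infty}{(Y+1)(Y_\infty+1)}$$

is bounded by $1$. The window is the boundary segment $\zeta=-i\sqrt{E+B}$. There $0<Y_\infty<1$ and $R=(Y_\infty-Y)/(Y_\infty+Y)$, so $|\Gamma|\le|R|$.

Now take $\zeta=\Lambda/a$, with $\Lambda$ a large constant, and let the first monolayer be of alloy $j$. Behind that monolayer the ratio $(Y-Y_j)/(Y+Y_j)$ has modulus less than $1$. Propagation through it gives

$$\Big|\frac{Y-Y_j}{Y+Y_j}\Big|\le e^{-2\zeta Y_jam_j}\le e^{-2\Lambda\sqrt{m_j}}$$

at the left face. Thus $Y$ is close to $m_j^{-1/2}\ne1$, while $Y_\infty$ is close to $1$. Hence $|\Gamma(\Lambda/a)|\ge c$, whatever the rest of the stack may be.

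Seen from the point $\Lambda/a$, the window has harmonic measure at least $c'a$. The two-constants theorem gives $c\le(\max|R|)^{c'a}$, which is the assertion. ∎

Theorem 2 forces $\gamma\le1$ in Theorem 1. It also shows that the constant target $1-\frac12e^{-C/a}$ is missed by at least $\frac12e^{-C/a}$ by every stack, and by the bare crystal. The monolayer grid thus sets an accuracy floor that no added thickness removes.

Together, the theorems show that a tolerance $\epsilon$ requires a monolayer width that is small only as a power of $1/\ln(1/\epsilon)$, and that two compositions suffice. The statement is asymptotic and is made within the envelope-function model. The exponent $\gamma$ given by the proof is small, and the block $u$ comes from an existence argument, so no numerical claim is made for a particular material. The optimal exponent, an efficient construction of $u$, and the case of an irrational mass ratio remain open.

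**References**

[1] P. Deift and E. Trubowitz, Commun. Pure Appl. Math. **32**, 121 (1979).

[2] D. Bessis, G. Mantica, G. A. Mezincescu and D. Vrînceanu, Europhys. Lett. **37**, 151 (1997); cond-mat/9606209.

[3] D. Bessis and G. A. Mezincescu, Microelectron. J. **30**, 953 (1999); cond-mat/9903445.

[4] L. Perotti and D. Bessis, cond-mat/0304340.

[5] W. H. Southwell, Appl. Opt. **24**, 457 (1985).

[6] C. S. Güntürk, Commun. Pure Appl. Math. **56**, 1608 (2003); P. Deift, C. S. Güntürk and F. Krahmer, arXiv:1001.5079.

[7] R. Camassa and D. D. Holm, Phys. Rev. Lett. **71**, 1661 (1993); A. Constantin, Proc. R. Soc. Lond. A **457**, 953 (2001).

[8] S. Wahls, in *Proceedings of the European Conference on Optical Communication* (2017).

[9] D. J. Kaup, J. Math. Anal. Appl. **54**, 849 (1976); R. L. Sachs, SIAM J. Math. Anal. **14**, 674 (1983).

[10] A. Yu. Kitaev, Russ. Math. Surv. **52**, 1191 (1997).

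[11] A. Bouland and T. Giurgică-Tiron, arXiv:2112.02040; A. Bouland, V. Shyaka and C. Zhang, arXiv:2610.03655.

[12] E. Følner, Math. Scand. **3**, 243 (1955); G. M. Adel'son-Vel'skii and Yu. A. Shreider, Usp. Mat. Nauk **12**(6), 131 (1957).

[13] P. Borwein and T. Erdélyi, Indiana Univ. Math. J. **46**, 1323 (1997).
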